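\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\calclayout

\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\Ad}{\mathbf A}
\newcommand{\OO}{\mathcal O}
\newcommand{\oo}{\mathfrak o}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short construction of $p$-adic Rankin-Selberg $L$-functions]
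{Homogeneous distributions\\and\\a short construction of $p$-adic Rankin-Selberg $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Januszewski's theorems on abelian and non-abelian $p$-adic $L$-functions for $\GL(n+1)\times\GL(n)$ over a number field. The main simplification is in the local Birch Lemma, which we deduce, for characters of any conductor, from the uniqueness of torus-homogeneous distributions. The local argument uses only the Hecke relation satisfied by the Whittaker functions.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $F$ be a number field, $p$ a prime, $n\geq1$, and
$$
G\;=\;\res_{F/\QQ}\GL(n+1)\times\GL(n).
$$
Let $\pi=\Pi\widehat\otimes\Sigma$ be a regular algebraic cuspidal automorphic representation of $G(\Ad)$. Januszewski \cite{J} showed that, if $\pi$ is nearly ordinary at $p$ and of balanced weight, then one $p$-adic measure interpolates the twists of $L(s,\pi)$ at all critical points, and that these measures vary in Hida families. His work builds on \cite{Sch,KMS,J11,J16}. We give a shorter proof of both statements.

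\medskip\noindent{\bf Abelian $p$-adic interpolation.}
Let $C$ be the ray class group of $F$ of level $p^\infty$ and $\cyc=\omega_F\langle\cdot\rangle_F:C\to\ZZ_p^\times$ the cyclotomic character. We write $L^{(p)}$ for the Euler product over the finite places not above $p$. For a quasi-character $\rho$ of a $p$-adic field with residue cardinality $q$, put
\begin{equation}\label{eq:Gamma}
\Gamma(\rho)\;=\;
\begin{cases}
\mathfrak N(\mathfrak f)^{-1}G(\rho)&\text{if $\rho$ has conductor $\mathfrak f\neq1$,}\\[2pt]
\dfrac{1-q^{-1}\rho(\varpi)^{-1}}{1-\rho(\varpi)}&\text{if $\rho$ is unramified,}
\end{cases}
\end{equation}
where $G(\rho)$ is the Gau\ss{} sum. The other terms are defined in the section on notation.

\begin{introtheorem}[{\cite[Theorem 6.1]{J}}]\label{thm:A}
Assume that
\begin{itemize}
\item[(i)] the cohomological weight $\lambda$ of $\pi$ is balanced;
\item[(ii)] $\pi$ is nearly ordinary at $p$, with eigenvalue $\vartheta=(\vartheta_1,\dots,\vartheta_{n+1};\vartheta'_1,\dots,\vartheta'_n)$.
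\end{itemize}
Let $\OO$ be the valuation ring of a finite extension $E/\QQ_p$ containing the fields of rationality of $\Pi,\Sigma$ and the values of $\vartheta$. There exist periods $\Omega_{\varepsilon,j}\in\CC^\times$, indexed by the characters $\varepsilon$ of $\pi_0(F_\infty^\times)$ and the critical points $\frac12+j$, and a measure $\mu_\pi\in\OO[[C]]$ such that
\begin{equation}\label{eq:main}
\int_C\chi\,\cyc^j\,d\mu_\pi\;=\;
\prod_{v\mid p}\ \prod_{i+k\leq n+1}\Gamma\bigl((\chi\vartheta_i\vartheta'_k)_v|\cdot|_v^{\,j+n+2-i-k}\bigr)\cdot
\frac{L^{(p)}(\frac12+j,\pi\otimes\chi)}{\Omega_{\chi_\infty\sgn^j,\,j}}
\end{equation}
for all critical $\frac12+j$ and all finite order characters $\chi$ of $C$. If $\chi_p\vartheta$ has fully supported constant conductor $\mathfrak f$, the double product equals
\begin{equation}\label{eq:gauss}
\mathfrak N(\mathfrak f)^{\,j\frac{(n+1)n}2+\frac{(n+1)n(n-1)}6}\prod_{i+k\leq n+1}G(\chi\vartheta_i\vartheta'_k).
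\end{equation}
The formula for these $\chi$ and a single $j$ determines $\mu_\pi$.
\end{introtheorem}

Here \emph{fully supported constant conductor} means that the characters $\chi_p\vartheta_i\vartheta'_k$ with $i+k\leq n+1$ share one conductor, divisible by every prime above $p$. This is the case treated in \cite{J}. The factor at $p$ for general $\chi$ was determined by Liu and Sun \cite{LS}. For general $\chi$, the product of the $\Gamma$'s and $L^{(p)}$ is to be formed as a meromorphic function and then evaluated; the proof shows that it has no pole at the critical point.

Three points matter in comparing \eqref{eq:gauss} with the formula printed in \cite{J}. The characters indexed there by $1\leq\nu\leq\mu\leq n$ are the $\vartheta_{\mu+1-\nu}\vartheta'_\nu$, as in the local Birch Lemma of that paper. The $L$-function must be read without its Euler factors at $p$, since the zeta integral at $p$ is evaluated separately. Finally, the second summand of the exponent is printed with a minus sign in \cite[Theorem 6.1]{J} and with a plus sign in \cite[Theorem 6.3]{J}. Both the local computation there and ours give the plus sign.

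The hardest step towards Theorem \ref{thm:A} is the evaluation of the zeta integral at $p$. In \cite{J11,J} it is carried out for ramified characters, by cutting $\GL_n$ into Iwahori double cosets, choosing representatives modulo a deep congruence subgroup, and following the resulting sums through an induction on $n$. Liu and Sun use the theorem of Li, Liu, Su and Sun \cite{LLSS}, which compares Rankin-Selberg integrals of principal series with integrals over an open orbit. That theorem rests on two kinds of Godement sections, their recurrence relations, and convergence estimates.

From \cite{J11} we keep the idea of an induction in which the diagonal torus acts on the last row of a matrix. We regard the integral as a distribution in that row. The Hecke relation makes this distribution homogeneous under the \emph{whole} torus, and not only under its compact part. By the argument behind Tate's local functional equation, in the form given by Weil \cite{W}, it is a multiple of a product of $n$ Tate integrals. One matrix identity shows that the multiple is the zeta integral for $n-1$. No coset enumeration, principal series, or convergence estimate enters. Integrals for $\GL(n)\times\GL(n)$ of the shape that we meet on the way are also evaluated in \cite[Section 3]{Liu}.

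As in \cite{J}, Theorem \ref{thm:A} has the following consequence.

\begin{introtheorem}[{\cite[Section 6.3]{J}}]\label{thm:B}
In Theorem \ref{thm:A}, let $\pi$ be unitary, with $\frac12$ and at least one other point critical. Let $\chi_0$ be a finite order character of $C$. Then $L(\frac12,\pi\otimes\chi_0(\chi'\circ N_{F/\QQ}))\neq0$ for all but finitely many Dirichlet characters $\chi'$ of $p$-power conductor.
\end{introtheorem}

\medskip\noindent{\bf Non-abelian $p$-adic interpolation.}
Let $\mathcal H$ be the universal nearly ordinary cohomology of $G$ in the top cuspidal degree, of full level outside $p$ (section \ref{sec:symbol}). A representation $\pi$ as in Theorem \ref{thm:A} which is unramified outside $p\infty$ defines, after extension of scalars, a specialization $\xi_\pi:\mathcal H\to\OO$. It is the pairing with a primitive integral eigenclass, and is well defined up to a unit (section \ref{sec:nonabelian}).

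\begin{introtheorem}[{\cite[Theorem 6.3]{J}}]\label{thm:C}
There is a $\pi_0(F_\infty^\times)$-invariant element $\mathcal L\in\mathcal H$ with the following property. For every such $\pi$ for which $\frac12$ is critical, there is a unit $\Omega_{\pi,p}$ with
$$
\Omega_{\pi,p}^{-1}\cdot\xi_\pi(\mathcal L)\;=\;\int_Cd\mu_\pi .
$$
The right hand side is given by \eqref{eq:main} and \eqref{eq:gauss} with $\chi=1$ and $j=0$.
\end{introtheorem}

The statement in \cite{J} is obtained by localizing $\mathcal L$ at a non-Eisenstein maximal ideal. Since we start from cuspidal representations, we need no hypothesis on $p$ or $F$. We neither use nor reprove the control theorem of \cite{J} and its results on non-Eisenstein components.

We claim no new idea in the cohomological part of the proof. The distribution relation follows Loeffler \cite{L}. The change of weight goes back to Hida \cite{H}. The congruence between critical points is that of \cite[Proposition 3.4]{J}; see \cite{LRZ,LS} for general frameworks. We prove what we need of these directly.

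\medskip\noindent{\bf Outline of the paper.}
Sections \ref{sec:hecke} and \ref{sec:birch} contain the local theory. Section \ref{sec:measures} constructs one universal measure, and section \ref{sec:L} derives the three theorems from it. The results on automorphic forms that we quote are listed in section \ref{sec:input}. They are also inputs of \cite{J}, and none of them involves $p$.

\section*{Notation}

\noindent{\bf Fields.}
We fix embeddings of $\overline\QQ$ into $\CC$ and $\overline\QQ_p$, and put $E_0=E\cap\overline\QQ$, a dense subfield of $E$. For an id\`ele $x$ let $\sgn(x)$ be the sign of $N_{F/\QQ}(x_\infty)$. Then
$$
\cyc(x)\;=\;N_{F/\QQ}(x_p)\,|x_{\rm f}|\,\sgn(x).
$$
Fix a character $\psi$ of $F\backslash\Ad_F$ whose conductor at each $v\mid p$ is the valuation ring $\oo$ of $F_v$. For a quasi-character $\rho$ of $F_v^\times$ of conductor $\mathfrak f=f\oo\neq\oo$, put $G(\rho)=\sum_{x\in(\oo/\mathfrak f)^\times}\rho(x/f)\psi(x/f)$. In \eqref{eq:gauss} we take the product over $v\mid p$.

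\noindent{\bf Groups.}
The group $H=\res_{F/\QQ}\GL(n)$ is embedded in $G$ by $g\mapsto(\diag(g,1),g)$. Let $T,U,B^-\subseteq G$ be the diagonal, upper unipotent and lower triangular subgroups. All these groups carry their standard smooth models over $\ZZ$. We write $G(p^r)$, $H(p^r)$, $B^-(p^r)$ for the kernels of reduction modulo $p^r$ on $\ZZ_p$-points, and put $I_\alpha=U(\ZZ_p)B^-(p^\alpha)$ for $\alpha\geq1$. The modulus character of $T(\QQ_p)$ is
$$
\delta(a,b)\;=\;\prod_i|a_i|^{n+2-2i}\prod_k|b_k|^{n+1-2k}.
$$

\noindent{\bf Matrices.}
Let $w_n$ be the antidiagonal permutation matrix, and $\mathbf 1$ the column vector with all entries $1$. Put
$$
h_n=\begin{pmatrix}w_n&\mathbf 1\\0&1\end{pmatrix},\qquad h=(h_n,1_n)\in G(\ZZ_p),\qquad t_x=\diag(x^n,\dots,x)\in H,
$$
and $t=t_p\in T(\QQ_p)$.

\noindent{\bf Representations.}
Let $L_\lambda$ be the algebraic representation of $G$ of highest weight $\lambda$, over $E_0$. That $\pi$ has weight $\lambda$ means that $\pi_\infty\otimes L_\lambda$ has non-zero relative Lie algebra cohomology. The weight is \emph{balanced} if for some $j\in\ZZ$ there is a linear form $\eta_j\neq0$ on $L_\lambda$ with
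\begin{equation}\label{eq:eta}
\eta_j(gv)\;=\;N_{F/\QQ}(\det g)^j\,\eta_j(v),\qquad g\in H.
\end{equation}
Let $\kappa\in p^\ZZ$ be the eigenvalue of $t$ on the lowest weight line. We call $\pi$ \emph{nearly ordinary} with eigenvalue $\vartheta:T(\QQ_p)\to\overline\QQ^\times$ if $\kappa^{-1}\vartheta(t)$ is a $p$-adic unit and, for some $\alpha$, there is a non-zero vector in $\pi_p^{I_\alpha}$ on which $I_\alpha aI_\alpha$ acts by $\vartheta(a)$ whenever $aU(\ZZ_p)a^{-1}\subseteq U(\ZZ_p)$. This operator is $\delta(a)^{-1}\int_{U(\ZZ_p)}\pi_p(ua)\,du$. Such integrals over compact groups are always averages.

\section{Hecke eigenfunctions}\label{sec:hecke}

In this section and the next, $F$ is a $p$-adic field with valuation ring $\oo$ and uniformizer $\varpi$, and $\psi$ has conductor $\oo$. Let $T_m,U_m,U_m^-$ be the diagonal, upper unipotent and lower unipotent subgroups of $G_m=\GL_m(F)$, and put $\psi(u)=\psi(\sum u_{i,i+1})$ on $U_m$. We embed $G_m$ in $G_{m+1}$ by $g\mapsto\diag(g,1)$. With $e=(0,\dots,0,1)$, the last row of $g$ is $eg$.

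Let $T_m^+$ be the set of $a\in T_m$ with all $a_i/a_{i+1}\in\oo$. We write $a\gg0$ to mean that all $|a_i/a_{i+1}|$ are sufficiently small.

\subsection{Normalized translates}

Let $\theta=(\theta_1,\dots,\theta_m)$ be a quasi-character of $T_m$. A \emph{$\psi$-eigenfunction of type $\theta$} is a function $W:G_m\to\CC$, right invariant under an open subgroup, such that $W(ug)=\psi(u)W(g)$ for $u\in U_m$ and
\begin{equation}\label{eq:hecke}
\int_{U_m(\oo)}W(gua)\,du\;=\;\theta(a)W(g),\qquad a\in T_m^+.
\end{equation}
Special cases of \eqref{eq:hecke} show that $W$ is right $U_m(\oo)$-invariant, that $T_m(\oo)$ and the center act on $W$ through $\theta$, and that $W(a)=\theta(a)W(1)$ for $a\in T_m^+$. For any $a\in T_m$ put
$$
W_a(g)\;:=\;\theta(a)^{-1}W(ga).
$$
These translates have the following properties.
\begin{itemize}
\item[(W1)] $W_a(g)=\int_{U_m(\oo)}W_{aa'}(g\cdot aua^{-1})\,du$ for $a'\in T_m^+$.
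\item[(W2)] $W_a(g\tau)=\theta(\tau)W_{\tau a}(g)$ for $\tau\in T_m$. If $\tau$ is central or lies in $T_m(\oo)$, then $W_{\tau a}=W_a$.
\item[(W3)] For $a\gg0$, $W_a$ is right invariant under any given compact subset of $U_m^-$.
\end{itemize}
The first restates \eqref{eq:hecke}, and the second is clear. The third holds because $a^{-1}\bar ua$ tends to $1$, uniformly for $\bar u$ in a compact subset of $U_m^-$.

\subsection{The value at the identity}

The next lemma replaces \cite[Proposition 1.3]{J}. The second half of its proof is the familiar Bruhat cell argument for the uniqueness of Whittaker functionals.

\begin{lemma}\label{lem:one}
A non-zero eigenfunction satisfies $W(1)\neq0$. Hence the eigenfunctions of a given type form a space of dimension at most one.
\end{lemma}

\begin{proof}
Suppose $W(g)\neq0$. Put $d=\diag(\varpi^m,\dots,\varpi)$ and $u_0=1$. By (W1) we can successively choose $u_{r+1}\in u_r\,d^rU_m(\oo)d^{-r}$ with $W_{d^{r+1}}(gu_{r+1})\neq0$. These compact cosets are nested, so they have a common element $u$. As $W_{d^r}$ is right invariant under $d^rU_m(\oo)d^{-r}$, we get $W_{d^r}(gu)\neq0$ for all $r$.

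Write $gu\in U_mw\tau U_m^-$ with $w$ a permutation matrix and $\tau\in T_m$. By (W2) and (W3), $W_a(w)\neq0$ for $a=\tau d^r$ and all large $r$. If $w\neq1$, some simple root subgroup contains an element $x$ with $\psi(x)\neq1$ and $w^{-1}xw\in U_m^-$. For large $r$, (W3) then gives $\psi(x)W_a(w)=W_a(xw)=W_a(w)$, a contradiction. So $w=1$, and $W(1)=W_a(1)\neq0$.
\end{proof}

\subsection{Restriction}

For a column vector $x\in F^m$ put $u(x)=\left(\begin{smallmatrix}1_m&x\\0&1\end{smallmatrix}\right)$. An eigenfunction $W$ on $G_{m+1}$ satisfies
\begin{equation}\label{eq:column}
W(g\,u(x)\,g')\;=\;\psi(egx)\,W(gg'),\qquad g\in G_m,\ g'\in G_{m+1}.
\end{equation}

\begin{lemma}\label{lem:flat}
Let $W$ be a $\psi$-eigenfunction on $G_{m+1}$ of type $\theta$. There is a $\psi$-eigenfunction $W^\flat$ on $G_m$ of type $(\theta_1,\dots,\theta_m)$ such that
$$
W_a(g)\;=\;1_{\oo^m}(ega)\,W^\flat_a(g),\qquad g\in G_m,\ a\in T_m.
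$$
In particular $W^\flat(1)=W(1)$.
\end{lemma}

\begin{proof}
It suffices to obtain the identity for $a=1$. By \eqref{eq:column} with $x\in\oo^m$ and $g'=1$, $W(g)$ vanishes unless $eg\in\oo^m$. Suppose that $eg\in\oo^m$ and that $a\in T_m^+$ has integral entries, so that $a\in T_{m+1}^+$. Since $U_{m+1}(\oo)=u(\oo^m)U_m(\oo)$, equations \eqref{eq:hecke} and \eqref{eq:column} give
\begin{equation}\label{eq:restricted}
\int_{U_m(\oo)}W(gua)\,du\;=\;\theta(a)W(g).
\end{equation}
In particular $W(gz)=\theta(z)W(g)$ for such $g$ and integral scalar matrices $z\in G_m$. For arbitrary $g$ we may therefore define $W^\flat(g)=\theta(z)^{-1}W(gz)$, with any scalar $z$ such that $egz\in\oo^m$. This function is smooth and $\psi$-equivariant, and the center of $G_m$ acts on it through $\theta$. After multiplying $g$ and $a$ by scalars, relation \eqref{eq:hecke} for $W^\flat$ becomes \eqref{eq:restricted}.
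\end{proof}

\section{A Birch Lemma for arbitrary characters}\label{sec:birch}

\subsection{Local zeta integrals}

We treat $X=q^{-s}$ as an indeterminate. In this section $\chi$ is a character of $F^\times$ of the form $\chi(x)=\chi_0(x)X^{\ord x}$, with $\chi_0$ a quasi-character, and integrals take values in the field $\CC((X))$. Let $\mathcal S(F^n)$ be the space of locally constant functions of compact support.

Let $W'$ be an eigenfunction on $G_n$ and $\Phi\in\mathcal S(F^n)$. If $\Phi(eg)W'(g)\neq0$ and $g\in U_n\tau\GL_n(\oo)$, then the $|\tau_i/\tau_{i+1}|$ are bounded, by the smoothness of $W'$, and so is $|\tau_n|$. So the part of the support where $\ord\det g\leq N$ is compact modulo $U_n$, for every $N$. The integrals below are therefore Laurent series whose coefficients are finite sums.

Let $dy$ give $\oo$ volume one, and put $d^\times y=dy/|y|$. The function $y\mapsto\int_{\oo^\times}\psi(yx)\chi(x)\,dx$ vanishes for large $|y|$. Summing over the values of $|y|$ gives the classical formula
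\begin{equation}\label{eq:tate}
\int_{\varpi^{-r}\oo}\psi(y)\chi(y)\,d^\times y\;=\;\Gamma(\chi)\qquad\text{for large }r,
\end{equation}
with $\Gamma$ as in \eqref{eq:Gamma}.

Let $c\in U_n^-(\oo)$ have all entries on and below the diagonal equal to $1$. We normalize the invariant measures recursively by
\begin{equation}\label{eq:measure}
\int_{U_n\backslash G_n}f(g)\,dg\;=\;\int_{T_n}\int_{U_{n-1}\backslash G_{n-1}}f(gc\tau)\,|\det g|^{-1}\,dg\,d^\times\tau .
\end{equation}
This is the usual fibration over the last row, which for $gc\tau$ is $(\tau_1,\dots,\tau_n)$. We also have
\begin{equation}\label{eq:matrix}
c\,w_n\,c^{-1}\;=\;\begin{pmatrix}-w_{n-1}&\mathbf 1\\0&1\end{pmatrix}\;=\;h_{n-1}\cdot\diag(-1_{n-1},1).
\end{equation}
Indeed, $cw_n$ has entries $1$ on and below the antidiagonal and $0$ above it, and right multiplication by $c^{-1}$ subtracts from each column the next one.

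\subsection{The local Birch Lemma}

\begin{theorem}\label{thm:birch}
Let $W$ be a $\psi$-eigenfunction on $G_{n+1}$ of type $\theta$, and $W'$ a $\psi^{-1}$-eigenfunction on $G_n$ of type $\theta'$. For $a\in T_{n+1}$ and $b\in T_n$ with $a,b\gg0$,
\begin{multline*}
\int_{U_n\backslash G_n}W_a(gh_n)\,W'_b(g)\,\chi(\det g)\,dg\\
=\;W(1)W'(1)\prod_{i=1}^n\theta_i(-1)^{n-i}\prod_{i+k\leq n+1}\Gamma\bigl(\chi\theta_i\theta'_k|\cdot|^{\,i+k-n-1}\bigr).
\end{multline*}
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $V=W^\flat$. For $a,b\in T_n$ and $\Phi\in\mathcal S(F^n)$ define
$$
D_{a,b}(\Phi)\;:=\;\int_{U_n\backslash G_n}\Phi(eg)\,V_a(gw_n)\,W'_b(g)\,\chi(\det g)\,dg .
$$
Put $\rho_k=\chi\theta_{n+1-k}\theta'_k$ and $\rho(\tau)=\prod_k\rho_k(\tau_k)$, and write $\Phi^\tau(y)=\Phi(y\tau)$. The substitution $g\mapsto g\tau^{-1}$ and (W2) give
\begin{equation}\label{eq:equivariance}
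D_{a,b}(\Phi^\tau)\;=\;\rho(\tau)^{-1}D_{w_n\tau^{-1}w_na,\;\tau^{-1}b}(\Phi),\qquad\tau\in T_n.
\end{equation}
For $\tau\in T_n(\oo)$ the right hand side is $\rho(\tau)^{-1}D_{a,b}(\Phi)$.

\smallskip\noindent\emph{Step 1: for fixed $\Phi$, the value $D_{a,b}(\Phi)$ is independent of $a,b\gg0$.}
For $a,b\gg0$ the groups $bU_n(\oo)b^{-1}$ and $w_naU_n(\oo)a^{-1}w_n$ are small enough to fix $\Phi$. By (W3), right translation by the first fixes $g\mapsto V_a(gw_n)$, and right translation by the second fixes $W'_b$. Let $a',b'\in T_n^+$. Insert (W1) for $W'_b$, and absorb the variable of integration $bub^{-1}$ into $g$. This gives $D_{a,b}(\Phi)=D_{a,bb'}(\Phi)$. Doing the same for $V_a$ gives $D_{a,b}(\Phi)=D_{aa',b}(\Phi)$. Any two translates of $T_n^+$ meet, so the claim follows. Denote the stable value by $D(\Phi)$.

\smallskip\noindent\emph{Step 2: there is an $A\in\CC((X))$ such that}
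\begin{equation}\label{eq:homogeneous}
D(\Phi)\;=\;A\int_{(F^\times)^n}\Phi(y)\rho(y)\,d^\times y,\qquad\Phi\in\mathcal S(F^n).
\end{equation}
By \eqref{eq:equivariance}, $D(\Phi^\tau)=\rho(\tau)^{-1}D(\Phi)$ for all $\tau\in T_n$. The uniqueness of Haar measure gives an $A$ for which \eqref{eq:homogeneous} holds whenever $\Phi$ is supported in $(F^\times)^n$. Now let $\tau$ have entry $\varpi^{-1}$ in position $k$ and $1$ elsewhere, and put $R_k\Phi=\Phi-\Phi^\tau$. This function vanishes on the hyperplane $y_k=0$. The $R_k$ commute, so $R_1\cdots R_n\Phi$ is supported in $(F^\times)^n$. Each $R_k$ multiplies both sides of \eqref{eq:homogeneous} by $1-\rho_k(\varpi)$, which is non-zero because $\rho_k(\varpi)\in\CC^\times X$. Hence \eqref{eq:homogeneous} holds for all $\Phi$.

\smallskip\noindent\emph{Step 3: the integral in the theorem equals $A\prod_k\Gamma(\rho_k)$.}
By (W2) we may assume $a_{n+1}=1$. Then $a\in T_n$, and all its entries are small. Since $h_n=u(\mathbf 1)w_n$, equation \eqref{eq:column} and Lemma \ref{lem:flat} give
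\begin{equation}\label{eq:Phia}
W_a(gh_n)\;=\;\Phi_a(eg)\,V_a(gw_n),\qquad\Phi_a(y):=\prod_{k=1}^n\psi(y_k)\,1_\oo(y_ka_{n+1-k}).
\end{equation}
So the integral is $D_{a,b}(\Phi_a)$. By \eqref{eq:equivariance}, neither $D_{a,b}(\Phi_a)$ nor $D(\Phi_a)$ changes if we replace $\Phi_a$ by
$$
\int_{T_n(\oo)}\rho(\tau)\Phi_a^\tau(y)\,d\tau\;=\;\prod_{k=1}^n1_\oo(y_ka_{n+1-k})\int_{\oo^\times}\psi(y_kx)\rho_k(x)\,dx .
$$
The integrals on the right vanish for large $|y_k|$, so this function is independent of $a\gg0$. Step 1 applies to it, and gives $D_{a,b}(\Phi_a)=D(\Phi_a)$ for $a,b\gg0$. Now use \eqref{eq:homogeneous} and \eqref{eq:tate}.

\smallskip\noindent\emph{Step 4: the value of $A$.}
Apply \eqref{eq:homogeneous} to the function $\Phi$ which equals $\rho^{-1}$ on $(\oo^\times)^n$ and $0$ elsewhere. The integrand of $D_{a,b}(\Phi)$ is then right $T_n(\oo)$-invariant. By \eqref{eq:measure}, for $a,b\in T_n$ with $a,b\gg0$,
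$$
A\;=\;\int_{U_{n-1}\backslash G_{n-1}}V_a(gcw_n)\,W'_b(gc)\,\chi(\det g)|\det g|^{-1}\,dg .
$$
We may assume $b_n=1$. By \eqref{eq:matrix}, (W2), (W3) and Lemma \ref{lem:flat},
$$
V_a(gcw_n)=(\theta_1\cdots\theta_{n-1})(-1)\,V_a(gh_{n-1}),\qquad
W'_b(gc)=1_{\oo^{n-1}}(egb)\,(W')^\flat_b(g).
$$
Fix $a\gg0$. By \eqref{eq:Phia} for $V$, the row $eg$ is bounded on the support of $V_a(gh_{n-1})$. So the factor $1_{\oo^{n-1}}(egb)$ may be dropped for $b\gg0$. Thus $A$ is $(\theta_1\cdots\theta_{n-1})(-1)$ times the integral of the theorem for $n-1$ and the data $V$, $(W')^\flat$, $\chi|\cdot|^{-1}$. The induction hypothesis supplies the factors with $i+k\leq n$, and Step 3 supplies those with $i+k=n+1$.
\end{proof}

\section{Cohomological construction of $p$-adic measures}\label{sec:measures}

From now on $F$ is again a number field.

\subsection{The open orbit}

\begin{lemma}\label{lem:orbit}
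For every commutative ring $R$ we have $h^{-1}H(R)h\cap B^-(R)=1$. The set $HhB^-$ is Zariski dense in $G$, and $G(p^\beta)=h^{-1}H(p^\beta)h\cdot B^-(p^\beta)$ for $\beta\geq1$.
\end{lemma}

\begin{proof}
For $x\in H(R)$ we have
$$
h^{-1}xh\;=\;\left(\begin{pmatrix}w_nxw_n&w_nx\mathbf 1-\mathbf 1\\0&1\end{pmatrix},\;x\right).
$$
If both components are lower triangular, then $x$ is diagonal and $x\mathbf 1=\mathbf 1$, so $x=1$. Hence $(x,b)\mapsto h^{-1}xhb$ is injective on $H(R)\times B^-(R)$. Moreover
$$
\dim H+\dim B^-\;=\;[F:\QQ]\bigl(n^2+(n+1)^2\bigr)\;=\;\dim G .
$$
This gives the density. By counting, it also gives the last assertion modulo $p^N$ for every $N\geq\beta$. Compactness then gives the assertion itself.
\end{proof}

For $\beta\geq1$ put $g_\beta=ht^\beta$ and $U^{(\beta)}=t^\beta U(\ZZ_p)t^{-\beta}\subseteq G(p^\beta)$. By the Iwahori factorization,
$$
I'_\alpha:=I_\alpha\cap tI_\alpha t^{-1}=U^{(1)}B^-(p^\alpha),\qquad G(p^\beta)\cap t^\beta I_\beta t^{-\beta}=U^{(\beta)}B^-(p^\beta).
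$$
Define the subgroup
$$
H_\beta\;:=\;\{x\in H(p^\beta)\mid h^{-1}xh\in U^{(\beta)}B^-(p^\beta)\}.
$$

\begin{lemma}\label{lem:index}
For $\beta\geq\alpha\geq1$, the map $x\mapsto g_\beta^{-1}xg_\beta$ sends $H_\beta$ into $I_\alpha$ and induces a bijection $H_\beta/H_{\beta+1}\to I_\alpha/I'_\alpha$. In particular, the volume of $H_\beta$ is $\delta(t)^\beta$ times a constant independent of $\beta$.
\end{lemma}

\begin{proof}
Write $h^{-1}xh=ub$ with $u\in U^{(\beta)}$ and $b\in B^-(p^\beta)$. Then $g_\beta^{-1}xg_\beta$ lies in $t^{-\beta}ut^\beta\cdot B^-(p^\beta)\subseteq I_\alpha$. Every $u\in U^{(\beta)}$ occurs, by Lemma \ref{lem:orbit}, so every coset of $I'_\alpha$ is reached. The image of $x$ lies in $I'_\alpha$ if and only if $u\in U^{(\beta+1)}$. In that case $h^{-1}xh\equiv b$ modulo $p^{\beta+1}$, which forces $x\equiv b\equiv1$ by Lemma \ref{lem:orbit}. So the preimage of $I'_\alpha$ is $H_{\beta+1}$. Finally, $[I_\alpha:I'_\alpha]=\delta(t)^{-1}$.
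\end{proof}

\subsection{The modular symbol and the distribution relation}\label{sec:symbol}

Let $K_\infty\subseteq G(\RR)$ and $K'_\infty\subseteq H(\RR)$ be the standard maximal compact subgroups. Put $\widetilde K_\infty=Z^{\rm s}(\RR)^0K_\infty^0$, where $Z^{\rm s}$ is the $\QQ$-split center of $G$. Fix a compact open subgroup $K^p\subseteq G(\Ad^{(p\infty)})$ and put
$$
\mathscr X_\alpha=G(\QQ)\backslash G(\Ad)/\widetilde K_\infty K^pI_\alpha,\qquad
\mathscr Y_\beta=H(\QQ)\backslash H(\Ad)/{K'}_\infty^0\,(K^p\cap H)\,H_\beta .
$$
We always take $\beta\geq\alpha\geq n+2$. The eigenvalues $\zeta$ of elements of $I_\alpha$ then satisfy $|\zeta-1|_p<|p|_p$, so the levels are neat and both spaces are manifolds. By Lemma \ref{lem:index} we have a map
$$
\iota_\beta:\mathscr Y_\beta\to\mathscr X_\alpha,\qquad g\mapsto gg_\beta .
$$
It is proper, as is standard for a reductive subgroup \cite{Ash}.

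Put $q_0=\dim\mathscr Y_\beta$. A generator $\mathfrak e$ of $\bigwedge^{q_0}(\mathfrak h/\mathfrak k')$, formed from the Lie algebras of $H(\RR)$ and $K'_\infty$, orients all $\mathscr Y_\beta$ compatibly. We let $\pi_0(K'_\infty)=\pi_0(F_\infty^\times)$ act on cohomology by right translation, multiplied by the sign through which it acts on $\mathfrak e$. Integration over $\mathscr Y_\beta$ is invariant for this action.

Let $\mathscr X'_\alpha$ be the space of level $K^pI'_\alpha$. For constant coefficients, the operator $U_p$ is the pullback along $\mathscr X'_\alpha\to\mathscr X_\alpha$, $g\mapsto gt$, followed by the trace along the natural covering $\mathscr X'_\alpha\to\mathscr X_\alpha$. It commutes with increasing $\alpha$, because $I_\alpha/I'_\alpha=U(\ZZ_p)/U^{(1)}$. The subscript ``ord'' denotes the image of $\lim U_p^{N!}$, on which $U_p$ is invertible.

A locally constant function $f:C\to\OO$ defines, for large $\beta$, a function $g\mapsto f(\det g)$ on $\mathscr Y_\beta$. We denote it again by $f$.

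\begin{proposition}\label{prop:distribution}
For such $\beta$, any $\OO$-module $A$ and any $\phi\in H^{q_0}_{\rm c}(\mathscr X_\alpha;A)$,
$$
\int_{\mathscr Y_\beta}f\cdot\iota_\beta^*(U_p\phi)\;=\;\int_{\mathscr Y_{\beta+1}}f\cdot\iota_{\beta+1}^*\phi .
$$
\end{proposition}

\begin{proof}
By Lemma \ref{lem:index}, the map $\mathscr Y_{\beta+1}\to\mathscr X'_\alpha$, $g\mapsto gg_\beta$, is bijective on fibers. It thus identifies the covering $\mathscr Y_{\beta+1}\to\mathscr Y_\beta$ with the pullback of $\mathscr X'_\alpha\to\mathscr X_\alpha$ along $\iota_\beta$. Traces commute with pullback, and $g_\beta t=g_{\beta+1}$. So $\iota_\beta^*U_p\phi$ is the trace of $\iota_{\beta+1}^*\phi$, and the trace preserves integrals.
\end{proof}

Define
$$
\mathcal H\;:=\;\Hom_\OO\Bigl(\varinjlim_rH^{q_0}_{\rm c,ord}(\mathscr X_r;p^{-r}\OO/\OO),\;E/\OO\Bigr).
$$
By Poincar\'e duality this is the projective limit of the nearly ordinary cohomology of the $\mathscr X_r$ with coefficients in $\OO/p^r\OO$, in the degree $\dim\mathscr X_r-q_0$. It is the module $\mathcal H_{\rm ord}^{q_0+l_0}(K_{\infty,\infty};\OO)$ of \cite{J}. By Proposition \ref{prop:distribution},
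\begin{equation}\label{eq:universal}
\mathcal L_f(\phi)\;:=\;\int_{\mathscr Y_\beta}f\cdot\iota_\beta^*(U_p^{-\beta}\phi)
\end{equation}
is independent of $\beta$ for large $\beta$. It defines an element $\mathcal L_f\in\mathcal H$, which is $\OO$-linear in $f$. The element $\mathcal L:=\mathcal L_1$ is $\pi_0(F_\infty^\times)$-invariant.

\subsection{$p$-adic lattices and Tate twists}

Let $M\subseteq L_\lambda\otimes E$ be the lattice generated by a lowest weight vector under the group scheme $G_\OO$. The cocharacter $x\mapsto t_x$ defines a grading of $M$. It is strictly dominant, so the lowest graded piece lies in the lowest weight line. Let $v_0\in L_\lambda$ generate this piece, and let $\ell:M\to\OO$ be the corresponding coordinate. Then $\ell$ is $U$-invariant, and
\begin{equation}\label{eq:contraction}
\kappa^{-\beta}t^\beta m\;\equiv\;\ell(m)\,v_0\pmod{p^\beta M},\qquad m\in M.
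\end{equation}

The local system $\underline L_\lambda$ on $\mathscr X_\alpha$ has as sections the locally constant functions $v$ with $v(\gamma g)=\gamma v(g)$ for $\gamma\in G(\QQ)$. Let $\underline M\subseteq\underline L_\lambda\otimes E$ be defined by the condition $m(g):=g_p^{-1}v(g)\in M$. On these sheaves we normalize $U_p$ by the factor $\kappa^{-1}$, so that
$$
(U_pm)(g)\;=\;\sum_{u\in U(\ZZ_p)/U^{(1)}}u\,\kappa^{-1}t\;m(gut).
$$
For $r\geq\alpha$ the group $I_r$ acts on $M/p^rM$ through $U$. Hence $m\mapsto p^{-r}\ell(m)$ is a morphism $\ell_r:\underline M\to p^{-r}\OO/\OO$ of sheaves on $\mathscr X_r$. It commutes with $U_p$, because $\ell(u\kappa^{-1}tm)=\ell(m)$, and $p\,\ell_{r+1}=\ell_r$. We obtain an $\OO$-bilinear pairing
$$
\langle\,,\,\rangle:\ \mathcal H\times H^{q_0}_{\rm c,ord}(\mathscr X_\alpha;\underline M)\to\OO,\qquad
z(\ell_r\phi)\equiv p^{-r}\langle z,\phi\rangle\bmod\OO\quad(r\geq\alpha).
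$$
So each ordinary class $\phi$ defines a measure $\mu_\phi\in\OO[[C]]$ by $\int f\,d\mu_\phi=\langle\mathcal L_f,\phi\rangle$.

Let $\eta_j\neq0$ satisfy \eqref{eq:eta}. Then $\eta_j(hv_0)\neq0$, for otherwise $\eta_j$ would vanish on $HhB^-v_0$, which spans $L_\lambda$ by Lemma \ref{lem:orbit}. We normalize $\eta_j(hv_0)=1$. The function
\begin{equation}\label{eq:etatilde}
(\widetilde\eta_jv)(g)\;:=\;\bigl(|\det g_{\rm f}|\sgn(\det g)\bigr)^j\,\eta_j\bigl(v(gg_\beta)\bigr),\qquad g\in H(\Ad),
\end{equation}
is left $H(\QQ)$-invariant by the product formula. It defines a morphism $\widetilde\eta_j:\iota_\beta^*\underline L_\lambda\to E_0$ of sheaves on $\mathscr Y_\beta$.

\begin{proposition}\label{prop:twists}
For $\phi\in H^{q_0}_{\rm c,ord}(\mathscr X_\alpha;\underline M)$ and locally constant $f:C\to\overline\QQ_p$,
$$
\int_Cf\,\cyc^j\,d\mu_\phi\;=\;\lim_{\beta\to\infty}\ \kappa^{-\beta}\int_{\mathscr Y_\beta}f\cdot\widetilde\eta_j\,\iota_\beta^*(U_p^{-\beta}\phi).
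$$
\end{proposition}

\begin{proof}
By linearity we may assume that $f$ takes values in $\OO$. A section of $\underline M$ satisfies $v(gg_\beta)=g_pht^\beta m$ with $m=m(gg_\beta)\in M$. By \eqref{eq:eta} and \eqref{eq:contraction},
$$
\kappa^{-\beta}(\widetilde\eta_jv)(g)\;=\;\cyc(\det g)^j\,\eta_j(h\,\kappa^{-\beta}t^\beta m)\;\equiv\;\cyc(\det g)^j\,\ell(m)\pmod{p^\beta\eta_j(M)}.
$$
Fix $r\geq\alpha$ and a locally constant function $f'$ congruent to $f\,\cyc^j$ modulo $p^r$. For large $\beta$ the morphism $\kappa^{-\beta}f\,\widetilde\eta_j$ thus maps $\iota_\beta^*\underline M$ to $\OO$ and agrees with $f'\ell$ modulo $p^r$. By \eqref{eq:universal}, the term with index $\beta$ on the right is congruent to $\int f'\,d\mu_\phi$ modulo $p^r$. So is the left hand side.
\end{proof}

\section{$p$-adic $L$-functions}\label{sec:L}

\subsection{Automorphic input}\label{sec:input}

Let $\pi$ be as in Theorem \ref{thm:A}. Whittaker models are taken with respect to $\psi\otimes\psi^{-1}$. Put
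$$
\Psi_v(s,W_v,\chi_v)\;=\;\int_{U_n(F_v)\backslash\GL_n(F_v)}W_v(g)\,\chi_v(\det g)\,|\det g|^s\,dg ,
$$
where at the finite places $v\nmid p$ the groups of integral points have volume one. We quote the following results.

\begin{itemize}
\item[(R1)] \emph{Rankin-Selberg theory} \cite{JPSS,JS,CPS}. If $\mathcal F\in\pi$ has Whittaker function $\otimes_vW_v$, then $\int_{H(\QQ)\backslash H(\Ad)}\mathcal F(g)\chi(\det g)|\det g|^sdg$ is entire, and equals $\prod_v\Psi_v(s,W_v,\chi_v)$ for large ${\rm Re}(s)$. For finite $v$ and $X=q_v^{-s}$, the $\Psi_v(s,W_v,1)$ form the fractional ideal $L_v\cdot\CC[X^{\pm1}]$, where $L_v=L(\frac12+s,\pi_v)$ is the inverse of a polynomial with constant term $1$. If $\pi_v$ and $\psi_v$ are unramified, the normalized spherical vector has integral $L_v$. For unitary $\pi$, the function $L^{(p)}(s,\pi)$ has no zero with ${\rm Re}(s)>1$.

\item[(R2)] \emph{Critical points} (\cite[Theorem 2.3]{KS}, \cite[Theorem 2.21]{R}). For balanced $\lambda$, the point $\frac12+j$ is critical if and only if there is an $\eta_j\neq0$ satisfying \eqref{eq:eta}.

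\item[(R3)] \emph{Cuspidal cohomology} (\cite[Section 3]{C}, \cite{B,Fr}). The representation $L_\lambda$ is defined over $E_0$. The representation $\pi_{\rm f}$ and its local factors have models over $E_0$, unique up to scalars. The space $\mathcal A=H^{q_0}(\mathfrak g,\widetilde K_\infty;\pi_\infty\otimes L_\lambda)$ is a sum of lines $\mathcal A_\varepsilon$, one for each character $\varepsilon$ of $\pi_0(F_\infty^\times)$. Cusp forms give rapidly decreasing differential forms, and thereby an equivariant embedding of $\mathcal A\otimes\pi_{\rm f}$ into the limit over all levels of $H^{q_0}_{\rm c}(\,\cdot\,;\underline L_\lambda\otimes\CC)$. This embedding is compatible with integration over $\mathscr Y_\beta$, and its image is defined over $E_0$. (By Franke's theorem, the classification theorem of \cite{JS} and Poincar\'e duality, the image is a full eigenspace of the unramified Hecke operators.)

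\item[(R4)] \emph{Sun's non-vanishing theorem} \cite{S}. For critical $\frac12+j$ and $\chi_\infty$ of finite order, the integrals $\Psi_\infty$ are holomorphic at $s=j$, and the linear form $\varphi\mapsto\Psi_\infty\bigl(j,\eta_j(\varphi(\mathfrak e)),\chi_\infty\bigr)$ on $\mathcal A$ is non-zero. By equivariance it vanishes on $\mathcal A_\varepsilon$ unless $\varepsilon=\chi_\infty\sgn^j$.
\end{itemize}

\subsection{Test vectors}

The next lemma follows from the usual Galois action on Whittaker models.

\begin{lemma}\label{lem:test}
For each finite $v\nmid p$ there is a vector $W_v$, spanning an $E_0$-rational line, with $\Psi_v(s,W_v,1)=X^{m_v}L_v$ for some $m_v\in\ZZ$. We may take $W_v$ spherical if $\pi_v$ is unramified, and $m_v=0$ for almost all $v$.
\end{lemma}

\begin{proof}
Replacing $\psi_v$ by $\psi_v(d\,\cdot)$ replaces $W_v(g)$ by $W_v(t_dg)$. Since $t_d\in H$, this multiplies $\Psi_v$ by a monomial in $X$, which is $1$ if $d$ is a unit. With (R1) this settles the unramified case.

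In general, let $V$ be a model of $\pi_v$ over $E_0$, let $\Lambda$ be a Whittaker functional, and let $Z:\pi_v\to\CC((X))$ be the resulting zeta integral. For $\sigma\in\Aut(\CC/E_0)$ we have $\sigma\psi_v=\psi_v(d\,\cdot)$ with $d$ a unit. By the uniqueness of Whittaker functionals there is a constant $c_\sigma$ with $\sigma\Lambda(y)=c_\sigma\Lambda(t_dy)$ for all $y\in V$. Hence $\sigma Z(y)=c_\sigma Z(y)$. After rescaling $\Lambda$ we therefore have $Z(V)\subseteq E_0((X))$. Then $Z(\pi_v)$ is stable under $\Aut(\CC/E_0)$, so its normalized generator $L_v$ has coefficients in $E_0$. Choose $y\in V\otimes\CC$ with $Z(y)=L_v$, and apply to it an $E_0$-linear projection $\CC\to E_0$.
\end{proof}

For $v\mid p$, hypothesis (ii) provides non-zero eigenfunctions in the Whittaker models of $\Pi_v$ and $\Sigma_v$. Their types $\theta,\theta'$ are the components of $\vartheta\delta$ at $v$, so that
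\begin{equation}\label{eq:shift}
\theta_i\theta'_k|\cdot|^{\,i+k-n-1}\;=\;(\vartheta_i\vartheta'_k)_v|\cdot|^{\,n+2-i-k}.
\end{equation}
By Lemma \ref{lem:one} we may normalize them to have value $1$ at the identity. By the same lemma their lines are cut out by the equations \eqref{eq:hecke}, so they are $E_0$-rational. Let $W_v$ be their tensor product.

Put $W_{\rm f}=\otimes_{v\nmid\infty}W_v$, and choose $K^p$ and $\alpha$ such that $K^pI_\alpha$ fixes $W_{\rm f}$. By (R3) there are generators $\varphi_\varepsilon$ of the $\mathcal A_\varepsilon$ for which the classes of $\varphi_\varepsilon\otimes W_{\rm f}$ are $E_0$-rational. We scale each class so that it generates the intersection of its $E$-line with the image of $H^{q_0}_{\rm c}(\mathscr X_\alpha;\underline M)$. Its $U_p$-eigenvalue $\kappa^{-1}\vartheta(t)$ is a unit, so it has a preimage $\phi_\varepsilon\in H^{q_0}_{\rm c,ord}(\mathscr X_\alpha;\underline M)$. Put $\varphi=\sum_\varepsilon\varphi_\varepsilon$ and $\phi=\sum_\varepsilon\phi_\varepsilon$.

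\subsection{Abelian $p$-adic $L$-functions}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $x$ be the id\`ele $\prod_{v\nmid p\infty}\varpi_v^{m_v}$, and define
$$
\mu_\pi\;:=\;x^{-1}\cdot\mu_\phi\;\in\;\OO[[C]].
$$
Let $\frac12+j$ be critical, so that $\eta_j$ exists by (R2). Let $\mathcal F_j$ be the cusp form with Whittaker function $\eta_j(\varphi(\mathfrak e))\otimes W_{\rm f}$. By Proposition \ref{prop:twists}, $\int\chi\,\cyc^j\,d\mu_\phi$ is the $p$-adic limit of the algebraic numbers
$$
S_\beta\;=\;\vartheta(t)^{-\beta}\int_{\mathscr Y_\beta}\chi\cdot\widetilde\eta_j\,\iota_\beta^*\phi .
$$
We compute them over $\CC$. The class $\phi$ is represented by the form $g\mapsto g_\infty\cdot(\varphi\otimes W_{\rm f})(g)$, where vectors of $\pi$ are viewed as cusp forms. By \eqref{eq:eta} and \eqref{eq:etatilde}, its image under $\widetilde\eta_j\iota_\beta^*$ takes the value $|\det g|^j\mathcal F_j(gg_\beta)$ on $\mathfrak e$. Passing from $\mathscr Y_\beta$ to $H(\QQ)\backslash H(\Ad)$ divides by the volume of the level. So by Lemma \ref{lem:index} there is a constant $c_1\neq0$, independent of $\beta$, $\chi$ and $j$, with
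$$
S_\beta\;=\;c_1\,(\vartheta\delta)(t)^{-\beta}\int_{H(\QQ)\backslash H(\Ad)}\mathcal F_j(ght^\beta)\,\chi(\det g)\,|\det g|^s\,dg\;\Big|_{s=j}.
$$
Factor this integral by (R1). The local integrals at $v\mid p$, together with the factor $(\vartheta\delta)(t)^{-\beta}$, are those of Theorem \ref{thm:birch} with $(a,b)=t^\beta$. By that theorem, \eqref{eq:shift} and Lemma \ref{lem:test}, for large $\beta$ the number $S_\beta$ is the value at $s=j$ of the entire function
\begin{multline*}
c_2\,\Psi_\infty\bigl(s,\eta_j(\varphi(\mathfrak e)),\chi_\infty\bigr)\cdot\chi(x)|x|^s\\
\cdot\prod_{v\mid p}\ \prod_{i+k\leq n+1}\Gamma\bigl((\chi\vartheta_i\vartheta'_k)_v|\cdot|_v^{\,s+n+2-i-k}\bigr)\cdot L^{(p)}(\tfrac12+s,\pi\otimes\chi).
\end{multline*}
Here $c_2\neq0$ is again independent of $\beta$, $\chi$ and $j$. In particular the sequence $S_\beta$ is eventually constant. By (R4) we may define
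$$
\Omega_{\chi_\infty\sgn^j,\,j}^{-1}\;:=\;c_2\,\Psi_\infty\bigl(j,\eta_j(\varphi(\mathfrak e)),\chi_\infty\bigr)\;\in\;\CC^\times,
$$
and the second line of the previous display is holomorphic at $s=j$. Since $\chi(x)|x|^j=(\chi\,\cyc^j)(x)$, this proves \eqref{eq:main}.

For $\rho$ of conductor $\mathfrak f\neq1$ we have $\Gamma(\rho|\cdot|^r)=\mathfrak N(\mathfrak f)^{r-1}G(\rho)$. So \eqref{eq:gauss} follows from
$$
\sum_{i+k\leq n+1}(j+n+1-i-k)\;=\;\sum_{m=1}^nm(j+n-m)\;=\;j\,\frac{(n+1)n}2+\frac{(n+1)n(n-1)}6 .
$$

It remains to prove uniqueness. Choose $r\geq1$ such that all components of $\vartheta$ have conductor dividing $p^r$. For $v\mid p$ let $\gamma_v\in C$ be the image of $1+p^r\in F_v^\times$. If $\chi(\gamma_v)\neq1$ for all $v\mid p$, then every $\chi_p\vartheta_i\vartheta'_k$ has the same conductor as $\chi_p$, so the conductor is fully supported and constant. Suppose that a measure $\nu$ kills all such $\chi$. Then $\nu\prod_v(\gamma_v-1)$ kills every finite order character, and so vanishes. Each $\gamma_v$ has infinite order, because $\cyc(\gamma_v)$ does. Hence $\gamma_v-1$ is a non-zero power series on each component of the character space of $C$, and is not a zero divisor. Thus $\nu=0$. Apply this to $\cyc^j$ times the difference of two measures with the interpolation property.
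\end{proof}

\subsection{Non-abelian $p$-adic $L$-functions}\label{sec:nonabelian}

Take $K^p=G(\widehat\ZZ^{(p)})$, and let $\pi$ be unramified outside $p\infty$. By Lemma \ref{lem:test} this $K^p$ fixes $W_{\rm f}$. The formation of $\mathcal H$ and $\mathcal L$ commutes with finite extensions of $E$, so we may assume that $E$ is as in Theorem \ref{thm:A}. By (R3) and Lemma \ref{lem:one}, the Hecke eigenspace of $(\pi,\vartheta)$ with trivial sign is a line. The class $\phi_{1}$, for $\varepsilon=1$, generates its lattice of integral classes modulo torsion. The specialization at $\pi$ is the pairing with such a generator:
$$
\xi_\pi\;=\;\Omega_{\pi,p}\cdot\langle\,\cdot\,,\phi_1\rangle:\ \mathcal H\to\OO,\qquad\Omega_{\pi,p}\in\OO^\times .
$$
Under Poincar\'e duality this is the specialization of \cite[Section 6.2]{J}, and $\Omega_{\pi,p}$ records the choice of generator. The maps $\ell_r$ commute with the Hecke operators away from $p$ and, by the computation made for $U_p$, with the normalized operators at $p$. So $\xi_\pi$ is a Hecke eigenfunctional, and factors through the localization of $\mathcal H$ at the maximal ideal defined by $\pi$.

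\begin{proof}[Proof of Theorem \ref{thm:C}]
The element $\mathcal L$ was defined in section \ref{sec:symbol} without reference to $\pi$. It is $\pi_0(F_\infty^\times)$-invariant and $\OO$ is torsion free, so $\langle\mathcal L,\phi_\varepsilon\rangle=0$ for $\varepsilon\neq1$. Therefore
$$
\langle\mathcal L,\phi_1\rangle\;=\;\langle\mathcal L,\phi\rangle\;=\;\int_Cd\mu_\phi\;=\;\int_Cd\mu_\pi ,
$$
which is the assertion.
\end{proof}

\begin{remark}
The proofs use only that the $\phi_\varepsilon$ are integral and that their images are non-zero and $E_0$-rational. So the classes may be normalized at any level at which they are defined. The periods may also be chosen compatibly with twists, as in \cite{J}. Let $\chi$ be an $\OO$-valued character of $C$ of conductor dividing $p^\alpha$. Multiplication by the function $(g_1,g_2)\mapsto\chi(\det g_2)$ is an automorphism $[\chi]$ of integral cohomology. Equation \eqref{eq:universal} gives $\langle\mathcal L_f,[\chi]\phi\rangle=\langle\mathcal L_{f\chi},\phi\rangle$, because the factors which $[\chi]$ contributes to $U_p^{-\beta}$ and to $\iota_\beta^*$ cancel. So the class $\chi(x)^{-1}[\chi]\phi$ attached to $\pi\otimes\chi$ yields the measure $\chi\mu_\pi$, whose periods are those of $\pi$ with the signs shifted by $\chi_\infty$.
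\end{remark}

\subsection{Non-vanishing of central $L$-values}

We recall the deduction given in \cite{J}, where its idea is attributed to Greenberg.

\begin{proof}[Proof of Theorem \ref{thm:B}]
As $\pi$ is unitary, its critical set is stable under $s\mapsto1-s$. So $\frac12+j$ is critical for some $j\geq1$. Let $\nu$ be the pushforward of $\chi_0\mu_\pi$ along $\cyc:C\to\ZZ_p^\times$, and view the Dirichlet characters $\chi'$ as characters of $\ZZ_p^\times$. Each $\cyc(\gamma_v)$ topologically generates an open subgroup of $\ZZ_p^\times$. Hence \eqref{eq:gauss} applies to $\chi_0(\chi'\circ\cyc)$ for all but finitely many $\chi'$. For these $\chi'$, equation \eqref{eq:main} and (R1) give $\int\chi'(y)y^j\,d\nu(y)\neq0$.

The character space of $\ZZ_p^\times$ is a finite union of discs, each of which contains such a character $\chi'(y)y^j$. So on each disc $\nu$ is a non-zero power series with integral coefficients. By the Weierstrass preparation theorem, $\nu$ kills only finitely many characters. Now apply \eqref{eq:main} with $j=0$, and note that the omitted Euler factors have no zeros.
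\end{proof}

\end{document}
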